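\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large Strong Feller property of sticky reflected distorted\\
Brownian motion via stopped Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By comparison with Brownian motions stopped at zero we give a short proof of a theorem of Grothaus and Vo{\ss}hall: the Dirichlet form of sticky reflected distorted Brownian motion on $E:=[0,\infty)^n$ is associated with a conservative strong Feller diffusion. Sticky reflection and drift are treated together as one first order term in Duhamel's formula. No time change, Girsanov transformation or potential theory is needed, and the assumptions on the density are weakened. We also derive the stochastic differential equation and the ergodic theorem for every starting point, and apply the results to the dynamical wetting model.
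\end{abstract}

\section{Introduction}

Let $n\in\mathbb N$, $\beta>0$ and let $\varrho$ be a positive density on $E:=[0,\infty)^n$. In \cite{FGV16} Fattler, Grothaus and Vo{\ss}hall used a Dirichlet form to solve the system
\begin{equation}\label{sde}
dX^i_t=\one_{(0,\infty)}(X^i_t)\big(\sqrt2\,dB^i_t+\partial_i\ln\varrho(X_t)\,dt\big)
+\frac1\beta\,\one_{\{0\}}(X^i_t)\,dt,\qquad i=1,\dots,n,
\end{equation}
for starting points outside a set of capacity zero. In \cite{GV18} Grothaus and Vo{\ss}hall removed the exceptional set by showing that this form is associated with a conservative strong Feller diffusion.

Their proof begins with sticky Brownian motion on the half-line, obtained by a time change, and with its explicit transition kernel. Its Dirichlet form and its Feller and strong Feller properties are carried over to $n$ independent copies, and the drift is added by a Girsanov transformation. The transformed Dirichlet form is identified by theorems of Eberle \cite{Ebe96} and Fitzsimmons \cite{Fit97}. A theorem of Chen and Kuwae \cite{CK09} gives the strong Feller property of the process killed outside a cube, and the killing is removed under an additional hypothesis on the Girsanov density. For sticky reflection in bounded domains with regular boundary, elliptic regularity theory offers another route \cite{GV17}. For instantaneous reflection, recent proofs by coupling and by Girsanov transformation can be found in \cite{CDN26}.

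The present proof rests on one observation. The operator corresponding to \eqref{sde} is
\begin{equation}\label{L}
L=\sum_{i=1}^n\one_{\{x_i>0\}}\,\partial_i^2+\sum_{i=1}^n b_i\,\partial_i,
\qquad
b_i:=\one_{\{x_i>0\}}\,\partial_i\ln\varrho+\frac1\beta\,\one_{\{x_i=0\}}.
\end{equation}
Its second order part describes independent Brownian motions, each \emph{stopped} at zero. Their semigroup $(q_t)_{t>0}$ is given by the reflection principle and has a gradient bound of order $t^{-1/2}$. The rest of $L$, including the sticky reflection, is of first order with locally bounded coefficients. Hence Duhamel's formula shows that the $L^2$-semigroup $(T_t)_{t\ge0}$ of the Dirichlet form satisfies $|T_sf-q_sf|\le C\sqrt s\,\|f\|_\infty$ locally. Consequently, $T_tf=T_sT_{t-s}f$ is the locally uniform limit of the continuous functions $q_sT_{t-s}f$ as $s\downarrow0$. As we start from $(T_t)_{t\ge0}$, there is no Dirichlet form left to identify, and sticky Brownian motion need not be constructed beforehand. The process itself comes from Kolmogorov's extension and continuity theorems.

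Several ingredients are borrowed. The form and the formula for its generator are those of \cite{FGV16}. Perturbation of a Gaussian semigroup by means of derivative estimates is classical, see e.g.\ \cite{SV79}, and perturbation arguments for Wentzell boundary conditions on smooth domains appear in \cite{Eng03}. The device of splitting off a short initial time interval to transfer the strong Feller property is used in \cite{Chu86}. Passing from an $L^2$-semigroup to kernels, and from there to a process for every starting point, is the scheme of \cite{AKR03} and \cite{BGS13}. Our contribution is the choice of the stopped process as the reference process for \eqref{sde} and the resulting estimate, Proposition \ref{compare}. No result of these works, or of \cite{GV18}, is used in the proofs.

Section \ref{secmain} contains the condition on the density and the main results. In Section \ref{secprel} we introduce the two semigroups. In Section \ref{secfeller} we compare them and prove the main results. Section \ref{secappl} treats the wetting model.

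\section{Main results}\label{secmain}

Let $m:=\prod_{i=1}^n(dx_i+\beta\delta_0^i)$ on $E$ and $\mu:=\varrho m$. We write $D_if:=\one_{\{x_i>0\}}\partial_if$ and $Df:=(D_1f,\dots,D_nf)$. Derivatives of functions in $C^k(E)$ are continuous up to the boundary, and functions in $C_c^k(E)$ need not vanish there. The space of bounded Borel functions is denoted by $\mathcal B_b(E)$. Throughout we assume:

\begin{condition}\label{cond}
$\varrho\in C^1(E)$ is strictly positive and $\int_E(\varrho+|D\varrho|)\,dm<\infty$.
\end{condition}

Consider on $L^2(E;\mu)$ the bilinear form
\begin{equation}\label{form}
\E(f,g):=\int_E Df\cdot Dg\,d\mu
=\sum_{\emptyset\ne J\subset\{1,\dots,n\}}\int_E\sum_{i\in J}\partial_if\,\partial_ig\;\varrho\,d\lambda_J,
\qquad f,g\in C_c^1(E).
\end{equation}
Here $\lambda_J:=\beta^{n-|J|}\prod_{j\in J}dx_j\prod_{j\notin J}\delta_0^j$, so that $m=\sum_J\lambda_J$.

\begin{theorem}\label{main1}
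The form \eqref{form} is closable, and its closure is the Dirichlet form of a conservative, $\mu$-symmetric diffusion process
$\mathbb M=(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},(X_t)_{t\ge0},(\PP_x)_{x\in E})$ on $E$ whose transition function satisfies
\[
p_t(\mathcal B_b(E))\subset C_b(E)\quad\text{and}\quad p_t(x,\cdot)\ll\mu
\qquad\text{for all }t>0,\ x\in E.
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $x\in E$. Under $\PP_x$ the process $X$ solves \eqref{sde} with $X_0=x$, where $B$ is an $n$-dimensional standard Brownian motion on the product of $\Omega$ with a Wiener space. Moreover, for every $\mu$-integrable Borel function $F$ and every $\varepsilon>0$,
\begin{equation}\label{ergo}
\lim_{t\to\infty}\frac1t\int_\varepsilon^tF(X_s)\,ds=\frac{1}{\mu(E)}\int_EF\,d\mu
\qquad\PP_x\text{-a.s.}
\end{equation}
The same holds with $\varepsilon=0$ on the event $\{\int_0^1|F(X_s)|\,ds<\infty\}$, which is all of $\Omega$ if $F$ is locally bounded.
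\end{theorem}

\begin{remark}
These are Theorems 2.3 and 2.4 of \cite{GV18} under a weaker hypothesis. Indeed, \cite[Condition 2.2]{GV18} requires that $\varrho\in C^1(E)$ is strictly positive and that $\phi:=\sqrt\varrho$ belongs to $H^{1,2}$ on the interior of $E$ and on each face of positive dimension. Since $|D\varrho|\le\phi^2+|D\phi|^2$, this implies Condition \ref{cond}. The two further requirements made there, boundedness of $\varrho$ and the hypothesis on the Girsanov density, are not needed. As $\mu$ has full support, continuous versions are unique. Hence $\mathbb M$ has the same transition function as the process in \cite{GV18}.
\end{remark}

\begin{remark}
In \cite{GV18} the limit \eqref{ergo} is stated with $\varepsilon=0$ and without a proviso. Our proviso only says that the integral on the left exists, and it cannot be dropped. Let $n\ge3$, $x\in(0,\infty)^n$ and $F(y):=|y-x|^{-5/2}$ for $y\neq x$, so that $F\in L^1(E;\mu)$. By \eqref{sde} the paths are locally H\"older continuous of order $2/5$, and by absolute continuity $X_s\ne x$ for a.e.\ $s$. Thus $\PP_x$-a.s.\ there is $c>0$ with $F(X_s)\ge c/s$ for a.e.\ $s\le1$, and the integral is infinite.
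\end{remark}

\section{The Dirichlet form and stopped Brownian motion}\label{secprel}

Multiplying $\varrho$ by a constant, we assume from now on that $\mu(E)=1$. The measures $m$ and $\mu$ have the same null sets, and ``a.e.'' refers to either of them.

\subsection{The Dirichlet form}

Fix $\chi_1\in C_c^2(E)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[0,1]^n$. For $k\in\mathbb N$ the function $\chi_k(x):=\chi_1(x/k)$ equals one on $K_k:=[0,k]^n$, and its first and second derivatives are uniformly $O(1/k)$. By Condition \ref{cond} each $b_i$ is locally bounded and $\mu$-integrable. Hence
\begin{equation}\label{cutoff}
\E(\chi_k,\chi_k)\to0\quad\text{and}\quad\int_E|L\chi_k|\,d\mu\to0\qquad\text{as }k\to\infty.
\end{equation}

\begin{lemma}\label{lemform}
The form \eqref{form} is closable, and its closure $(\E,D(\E))$ is a Dirichlet form whose generator extends $(L,C_c^2(E))$. The associated semigroup $(T_t)_{t\ge0}$ on $L^2(E;\mu)$ preserves positivity, satisfies $T_t1=1$ and leaves $\mu$ invariant.
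\end{lemma}

\begin{proof}
For $f\in C_c^2(E)$ and $g\in C_c^1(E)$, integration by parts in $x_i$ gives
\[
\int_0^\infty\partial_if\,\partial_ig\,\varrho\,dx_i
=-\int_0^\infty(\partial_i^2f+\partial_i\ln\varrho\;\partial_if)\,g\varrho\,dx_i
-(\partial_if\,g\varrho)\big|_{x_i=0}.
\]
Integrating over the other variables and summing over $i$, we get $\E(f,g)=-\int_E Lf\,g\,d\mu$. So on $C_c^2(E)$ the form belongs to a nonnegative symmetric operator. It is therefore closable, and the generator of its closure extends $L$. Every $f\in C_c^1(E)$ is the limit in $C^1$-norm of the functions $\int f(\cdot+\varepsilon z)\eta(z)\,dz\in C_c^2(E)$, where $\eta$ is a mollifier supported in $(0,\infty)^n$. Thus $(\E,C_c^1(E))$ is closable with the same closure.

For smooth $\psi$ with $\psi(0)=0$ and $|\psi'|\le1$, the chain rule gives $\E(\psi\circ f,\psi\circ f)\le\E(f,f)$ on $C_c^1(E)$. Hence the form is Markovian. The closure of a closable Markovian form is a Dirichlet form, and its semigroup satisfies $0\le T_tf\le1$ whenever $0\le f\le1$ \cite[Theorems 3.1.1 and 1.4.1]{FOT11}. By \eqref{cutoff}, $1\in D(\E)$ and $\E(1,1)=0$, so $T_t1=1$. Invariance of $\mu$ follows by symmetry.
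\end{proof}

\subsection{Stopped Brownian motion}

Let $\gamma_t(z):=(4\pi t)^{-1/2}e^{-z^2/4t}$. For $t>0$ and $x,y\in[0,\infty)$ set
\[
\kappa_t(x,y):=\gamma_t(x-y)-\gamma_t(x+y)\quad\text{if }y>0,
\qquad
\kappa_t(x,0):=\frac2\beta\int_x^\infty\gamma_t(z)\,dz.
\]
By the reflection principle, $\kappa_t(x,y)(dy+\beta\delta_0(dy))$ is the law at time $t$ of a Brownian motion with variance $2t$, started at $x$ and stopped at zero. For $f\in L^\infty(E;\mu)$ and \emph{every} $x\in E$ define
\[
q_tf(x):=\int_Ef(y)\prod_{i=1}^n\kappa_t(x_i,y_i)\,m(dy).
\]

\begin{lemma}\label{lemq}
For $f\in L^\infty(E;\mu)$ the function $(t,x)\mapsto q_tf(x)$ is smooth on $(0,\infty)\times E$, and:
\begin{enumerate}
\item[(i)] $\partial_tq_tf=\sum_i\one_{\{x_i>0\}}\partial_i^2q_tf$ on all of $E$.
\item[(ii)] $|q_tf|\le\|f\|_\infty$ and $|\partial_iq_tf|\le2t^{-1/2}\|f\|_\infty$.
\item[(iii)] If $f\in C_b(E)$, then $q_tf\to f$ pointwise as $t\downarrow0$.
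\item[(iv)] If $f_j\to f$ in $L^2(E;\mu)$ and $\sup_j\|f_j\|_\infty<\infty$, then $q_tf_j\to q_tf$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
All derivatives of $\kappa_t(x,y)$ in $(t,x)$ have Gaussian decay in $y$, locally uniformly in $(t,x)$, so we may differentiate under the integral. For each $y\geq0$ we have $\partial_t\kappa_t=\partial_x^2\kappa_t$, and $\kappa_t(0,y)=\beta^{-1}\one_{\{0\}}(y)$ does not depend on $t$. Hence $\partial_t\kappa_t=\one_{\{x>0\}}\partial_x^2\kappa_t$, which gives (i). Each $\kappa_t(x,\cdot)$ is a probability density, and
\[
\int_{[0,\infty)}|\partial_x\kappa_t(x,y)|\,(dy+\beta\delta_0(dy))
\le\int_{\mathbb R}|\gamma_t'(z)|\,dz+2\gamma_t(x)\le4\gamma_t(0)\le2t^{-1/2}.
\]
This gives (ii). Statement (iii) holds because stopped Brownian motion has continuous paths, and (iv) follows by dominated convergence along a.e.\ convergent subsequences.
\end{proof}

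\section{Construction of the strong Feller diffusion}\label{secfeller}

\begin{proposition}\label{compare}
For each $k\in\mathbb N$ there is $C_k<\infty$ such that, for all $f\in L^\infty(E;\mu)$ and $0<s\le1$,
\[
|T_sf-q_sf|\le C_k\sqrt s\,\|f\|_\infty\qquad\text{a.e.\ on }K_k.
\]
\end{proposition}

\begin{proof}
We may assume $|f|\le1$. Such an $f$ is an $L^2$-limit of continuous functions bounded by one, so by Lemma \ref{lemq}(iv) we may also assume that $f$ is continuous. Put $\chi:=\chi_k$ and $v_r:=\chi\,q_rf\in C_c^2(E)$ for $0<r\le1$. The product rule and Lemma \ref{lemq}(i) give
\[
(L-\partial_r)v_r=(L\chi)\,q_rf+\sum_{i=1}^n(2D_i\chi+b_i\chi)\,\partial_iq_rf.
\]
By Lemma \ref{lemq}(ii) this is at most $Cr^{-1/2}$ in absolute value, with $C$ independent of $f$ and $r$. The map $r\mapsto v_r$ is continuously differentiable in $L^2(E;\mu)$ and takes values in the domain of the generator, and $r\mapsto Lv_r$ is continuous. Differentiating $r\mapsto T_{s-r}v_r$, we therefore obtain Duhamel's formula
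\[
T_{s-\varepsilon}v_\varepsilon-v_s=\int_\varepsilon^sT_{s-r}(L-\partial_r)v_r\,dr,\qquad0<\varepsilon<s.
\]
The operators $T_{s-r}$ are contractions on $L^\infty(E;\mu)$, and $v_\varepsilon\to\chi f$ in $L^2(E;\mu)$ as $\varepsilon\downarrow0$ by Lemma \ref{lemq}(iii). Hence
\begin{equation}\label{local}
|T_s(\chi f)-\chi\,q_sf|\le2C\sqrt s\qquad\text{a.e.}
\end{equation}
Since $\chi=1$ on $K_k$ and $q_s1=1$, the same estimate for the constant function $1$ yields
\[
|T_s((1-\chi)f)|\le T_s(1-\chi)=1-T_s\chi\le2C\sqrt s\qquad\text{a.e.\ on }K_k.
\]
Adding this to \eqref{local} proves the claim with $C_k=4C$.
\end{proof}

\begin{proposition}\label{kernels}
There is a semigroup $(p_t)_{t\ge0}$ of probability kernels on $E$, with $p_0(x,\cdot)=\delta_x$, such that for $t>0$ we have $p_t(x,\cdot)\ll\mu$ for all $x\in E$, and $p_tf$ is a continuous version of $T_tf$ for all $f\in\mathcal B_b(E)$. Moreover,
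\begin{equation}\label{dynkin}
p_tf(x)=f(x)+\int_0^tp_sLf(x)\,ds\qquad\text{for all }f\in\mathbb R+C_c^2(E),\ x\in E,\ t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\mathcal B_b(E)$ and $0<s<t\wedge1$. Proposition \ref{compare}, applied to $T_{t-s}f$, gives
\begin{equation}\label{approx}
|T_tf-q_sT_{t-s}f|\le C_k\sqrt s\,\|f\|_\infty\qquad\text{a.e.\ on }K_k.
\end{equation}
For continuous functions on $K_k$ the essential supremum equals the supremum. So the continuous functions $q_sT_{t-s}f$ are uniformly Cauchy on each $K_k$ as $s\downarrow0$. Their limit $p_tf$ is a continuous version of $T_tf$, and \eqref{approx} holds everywhere on $K_k$ with $p_tf$ in place of $T_tf$.

The functional $f\mapsto p_tf(x)$ is linear and positive, and $p_t1=1$. By Lemma \ref{lemq}(iv), $q_sT_{t-s}f(x)$ is continuous in $t\in(s,\infty)$, and it tends to zero along every bounded sequence $f_j\downarrow0$. By \eqref{approx} both properties pass to $p_tf(x)$. Thus $p_t(x,\cdot)$ is a probability measure, and $(t,x)\mapsto p_tf(x)$ is separately continuous on $(0,\infty)\times E$, hence measurable. By construction, $p_t(x,\cdot)$ vanishes on $\mu$-null sets.

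Finally, the identities $p_tp_sf=p_{t+s}f$ and \eqref{dynkin} hold a.e.\ by Lemma \ref{lemform}. In each of them both sides are continuous in $x$; for \eqref{dynkin} use $Lf\in\mathcal B_b(E)$ and dominated convergence. So they hold everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lemform} and Proposition \ref{kernels} it remains to realize $(p_t)_{t\ge0}$ by a strong Markov process with continuous paths in $E$.

\emph{Continuity.} Let $f\in C_c^2(E)$, $y\in E$ and $g:=f-f(y)$. With a constant $c$ independent of $y$,
\[
L(g^2)=2gLf+2|Df|^2\le c,\qquad L(g^4)=4g^3Lf+12g^2|Df|^2\le c\,g^2.
\]
So \eqref{dynkin} gives first $p_t(g^2)(y)\le ct$ and then $p_t(g^4)(y)\le c^2t^2$. Let $Y$ be a Markov process with transition function $(p_t)_{t\ge0}$ and $Y_0=x$, given by Kolmogorov's extension theorem. Then
\[
\EE\,|f(Y_{s+t})-f(Y_s)|^4\le c^2t^2,\qquad s,t\geq0,
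\]
and $f(Y)$ has a continuous modification by Kolmogorov's continuity theorem.

Let $E_\Delta=E\cup\{\Delta\}$ be the one-point compactification, and extend functions on $E$ by zero at $\Delta$. The countably many functions $\chi_k$ and $x_i\chi_k$ separate the points of $E_\Delta$, so they embed it as a compact subset of $\mathbb R^{\mathbb N}$. Modify each coordinate of $Y$ in this embedding. The resulting continuous process lies a.s.\ in that compact set at all rational times, hence at all times. Let $\PP_x$ be its law on $C([0,\infty),E_\Delta)$, and let $X$ be the coordinate process. The finite dimensional distributions of $\PP_x$, and therefore $\PP_x$ itself, are measurable in $x$. Set $\PP_\mu:=\int_E\PP_x\,\mu(dx)$. By \eqref{dynkin} and the Markov property,
\begin{equation}\label{mart}
f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds,\qquad f\in C_c^2(E),
\end{equation}
is a continuous martingale under each $\PP_x$.

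\emph{Conservativeness.} Let $\zeta:=\inf\{t\ge0\,|\,X_t=\Delta\}$. By optional stopping in \eqref{mart}, invariance of $\mu$ and \eqref{cutoff},
\[
\PP_\mu(\zeta\le t)\le1-\EE_\mu\,\chi_k(X_{t\wedge\zeta})
\le\int_E(1-\chi_k)\,d\mu+t\int_E|L\chi_k|\,d\mu\longrightarrow0\qquad\text{as }k\to\infty.
\]
Hence $\PP_y(\zeta<\infty)=0$ for a.e.\ $y$. Now let $x\in E$ be arbitrary. Since $p_\varepsilon(x,\cdot)\ll\mu$, the Markov property shows that $\PP_x$-a.s.\ the path avoids $\Delta$ on $[\varepsilon,\infty)$, for each $\varepsilon>0$. As $X_0=x$, the measure $\PP_x$ is carried by $\Omega:=C([0,\infty),E)$.

\emph{Strong Markov property.} Let $\mathcal F:=\sigma(X_s,\,s\ge0)$ and $\mathcal F_t:=\bigcap_{u>t}\sigma(X_s,\,s\le u)$. Given a stopping time $\tau$, put $\tau_j:=2^{-j}(\lfloor2^j\tau\rfloor+1)$. For $f\in C_b(E)$ and $G\in\mathcal F_\tau$ with $G\subset\{\tau<\infty\}$, the Markov property gives $\EE_x[\one_Gf(X_{\tau_j+t})]=\EE_x[\one_G\,p_tf(X_{\tau_j})]$. Since $f$, $p_tf$ and the paths are continuous, letting $j\to\infty$ gives the same identity for $\tau$.
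\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply \eqref{mart} to $x_i\chi_k$ and $x_ix_j\chi_k$ up to the exit time from $[0,k)^n$, and compare with It\^o's product rule. This shows that $N^i_t:=X^i_t-X^i_0-\int_0^tb_i(X_s)\,ds$ are continuous local martingales with
\[
\langle N^i,N^j\rangle_t=2\delta_{ij}\int_0^t\one_{(0,\infty)}(X^i_s)\,ds.
\]
Let $W$ be an independent $n$-dimensional standard Brownian motion. By L\'evy's characterization, $B^i_t:=N^i_t/\sqrt2+\int_0^t\one_{\{0\}}(X^i_s)\,dW^i_s$ defines an $n$-dimensional standard Brownian motion. It satisfies $N^i_t=\sqrt2\int_0^t\one_{(0,\infty)}(X^i_s)\,dB^i_s$, which is \eqref{sde}.

The shifts $\theta_t$ on $\Omega$ preserve $\PP_\mu$, and we show that they are ergodic. Let $A\in\mathcal F$ satisfy $\theta_t^{-1}A=A$ for all $t\geq0$, and put $h(y):=\PP_y(A)$. Then $p_th=h$ for all $t$, so $h$ is continuous, $h\in D(\E)$ and $\E(h,h)=0$. Thus there are $h_j\in C_c^1(E)$ with $h_j\to h$ and $Dh_j\to0$ in $L^2(E;\mu)$. Since $\varrho$ is locally bounded away from zero, the distributional gradient of $h$ vanishes on $(0,\infty)^n$. By continuity, $h$ is constant on $E$. For $G\in\sigma(X_s,\,s\le t)$ it follows that
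\[
\PP_\mu(G\cap A)=\EE_\mu[\one_G\,h(X_t)]=\PP_\mu(G)\,\PP_\mu(A).
\]
So $A$ is independent of $\mathcal F$, and $\PP_\mu(A)\in\{0,1\}$.

By Birkhoff's ergodic theorem, the set $A_F$ of paths for which $s\mapsto F(X_s)$ is locally integrable on $[0,\infty)$ and $\frac1t\int_0^tF(X_s)\,ds\to\int_EF\,d\mu$ satisfies $\PP_\mu(A_F)=1$. Since $p_\varepsilon(x,\cdot)\ll\mu$,
\[
\PP_x(\theta_\varepsilon^{-1}A_F)=\int_E\PP_y(A_F)\,p_\varepsilon(x,dy)=1,
\]
which gives \eqref{ergo}. The last assertion follows from the case $\varepsilon=1$, because a finite integral over $[0,1]$ does not affect the limit.
\end{proof}

\section{Application to the dynamical wetting model}\label{secappl}

Let $V\in C^1(\mathbb R)$ be even. Assume that $V(r)\ge a|r|-a'$ for some $a,a'>0$ and that $V'$ grows at most polynomially. This includes the even potentials with $0<c_-\le V''\le c_+$ considered in \cite{Fu05} and \cite{GV18}, but convexity is not required. With $x_0:=x_{n+1}:=0$ set
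\[
\varrho(x):=\exp\Big(-\sum_{i=0}^nV(x_{i+1}-x_i)\Big),\qquad x\in E.
\]
Since $\sum_{i=0}^n|x_{i+1}-x_i|\ge\max_ix_i$, both $\varrho$ and $|D\varrho|$ are bounded by a polynomial times $\exp(-a\max_ix_i)$. Hence Condition \ref{cond} holds, and Theorems \ref{main1} and \ref{main2} apply with
\[
\partial_i\ln\varrho(x)=-V'(x_i-x_{i-1})-V'(x_i-x_{i+1}).
\]
They yield the wetting dynamics with $\delta$-pinning and repulsion as an ergodic strong Feller diffusion, for every initial configuration.

\end{document}
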